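\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\route}{\operatorname{route}}
\newcommand{\code}{\operatorname{code}}

\title{A Nearly Tight Coding Gap for Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Edmonds' theorem on disjoint arborescences, network coding cannot increase the rate at which a source broadcasts to all vertices of a network. It can, however, shorten the time needed to broadcast a given number of packets. Emdin, Guerraoui, and Paramonov recently showed that the largest possible speed-up in undirected networks on $n$ vertices lies between $3/2$ and $O(\log n)$.

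We prove that the largest speed-up is $\Omega(\log n/\log\log\log n)$. It is therefore unbounded, and the logarithmic upper bound is optimal up to a factor of $O(\log\log\log n)$. The proof constructs a graph in which every vertex is joined to the source by many short edge-disjoint paths, while every shallow spanning arborescence uses far more than its share of a certain edge set. The same graph shows that the diameter and congestion bounds in a tree packing theorem of Chuzhoy, Parter, and Tan cannot both be improved by more than a triple-logarithmic factor.
\medskip

\noindent\textbf{Keywords:} Broadcast, Completion time, Network coding, Shallow arborescences, Tree packing
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In the broadcast problem, a vertex $s$ of a connected undirected graph $G$ on $n$ vertices holds $k$ packets, and every other vertex has to learn all of them. Communication takes place in rounds, and in each round every edge carries at most one packet in each direction. A \emph{routing scheme} may store, copy, and forward packets. A \emph{coding scheme}, in the sense of Ahlswede, Cai, Li, and Yeung~\cite{ACLY}, may send any packet-sized function of the data available to the sender. Both kinds of schemes are designed with full knowledge of $G$. We write $\route(G,s,k)$ and $\code(G,s,k)$ for the minimum numbers of rounds that they need. As in~\cite{EGP}, packets have at least $\lceil\log n\rceil$ bits. Throughout the paper, $\log$ denotes the binary logarithm.

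Under routing, each packet travels along a spanning arborescence rooted at $s$, that is, a spanning tree oriented away from $s$. Edmonds~\cite{Edmonds} proved that the maximum number of arc-disjoint spanning arborescences is determined by the cuts. Consequently, if $G$ is fixed and $k$ tends to infinity, then routing is asymptotically as fast as coding. The theorem gives no control over the depth of the arborescences, so it says little about a fixed number of packets.

Haeupler, Wajc, and Zuzic~\cite{HWZ} compared the completion times of coding and routing for multiple unicasts, and proposed extending the comparison to other communication tasks. Emdin, Guerraoui, and Paramonov~\cite{EGP} took up the case of broadcast. Let $\tau(G,s,k)$ be the smallest $T$ such that, for each vertex $v$ separately, the $k$ packets can be routed from $s$ to $v$ in $T$ rounds.

\begin{thm}[Emdin, Guerraoui, and Paramonov~\cite{EGP}]\label{thm:EGP}
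Every instance satisfies $\code(G,s,k)=\tau(G,s,k)$ and $\route(G,s,k)=O(\tau(G,s,k)\log n)$.
\end{thm}

The coding scheme is obtained by applying the multicast theorem of Jaggi et al.~\cite{Jaggi} to the time-expanded network. The \emph{coding gap} is the supremum of $\route(G,s,k)/\code(G,s,k)$ over all instances on $n$ vertices. By Theorem~\ref{thm:EGP} it is $O(\log n)$, whereas the lower bound given in~\cite{EGP} is $3/2$. This leaves the following question.

\begin{prob}\label{prob:gap}
Is the coding gap for broadcast bounded by a constant? If not, how close is it to $\log n$?
\end{prob}

\subsection{Our results}
\label{sec:our}

We answer the first question in the negative, and the second up to a triple-logarithmic factor.

\begin{thm}\label{thm:gap}
For every sufficiently large $n$, there are a simple connected graph $G$ on $n$ vertices, a vertex $s$, and an integer $k$ such that
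\[
\frac{\route(G,s,k)}{\code(G,s,k)}=\Omega\left(\frac{\log n}{\log\log\log n}\right).
\]
\end{thm}

In particular, the coding gap is $(\log n)^{1-o(1)}$. We do not determine whether the factor $\log\log\log n$ is necessary.

Our second result is purely graph-theoretic. A graph is \emph{$(\kappa,D)$-connected} if any two vertices are joined by $\kappa$ edge-disjoint paths of length at most $D$. Chuzhoy, Parter, and Tan~\cite{CPT} proved that such a graph has $\kappa$ spanning trees of diameter $O(D\log n)$ such that each edge lies in $O(\log n)$ of them. We show that one of the two logarithmic losses must essentially remain.

\begin{thm}\label{thm:packing}
For every sufficiently large $n$, there are integers $\kappa,D$, a $(\kappa,D)$-connected simple graph on $n$ vertices, and a number $\alpha=\Omega(\log n/\log\log\log n)$ with the following property: for any $\kappa$ spanning trees of diameter at most $\alpha D$, some edge lies in at least $\alpha$ of them.
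\end{thm}

In Section~\ref{sec:shallow}, we derive both theorems from a single statement on shallow arborescences (Theorem~\ref{thm:main}). In Section~\ref{sec:strips}, we develop the building blocks of the construction, which are labelled two-terminal graphs that we call strips. The only probabilistic step is Lemma~\ref{lem:mix}, which provides strips in which every path between the terminals meets few labels. Theorem~\ref{thm:main} is then proved in Section~\ref{sec:proof}.

\subsection{Related work and motivation}
\label{sec:related}

\paragraph{Completion time.}
For multiple unicasts, the completion-time gap is at most polylogarithmic in the number of sessions, and a polylogarithmic gap does occur~\cite{HWZ}. There, different receivers want different data, while in broadcast they all want the same data. Haeupler, Hershkowitz, and Wajc~\cite{HHW} proved lower bounds for scheduling packets along \emph{prescribed} multicast trees. In Theorem~\ref{thm:gap}, the routing scheme is free to choose its trees, and the obstruction is that no good choice exists.

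\paragraph{Shallow trees of small cost.}
For the minimum-cost spanning tree of bounded diameter, Marathe et al.~\cite{Marathe} gave an algorithm that loses a factor of $O(\log n)$ in both cost and diameter. It repeatedly halves the number of vertices that remain to be connected, and so does the routing scheme of~\cite{EGP}. Our graphs show that, measured against the natural flow relaxation, the larger of the two losses is nearly optimal (Remark~\ref{rem:lp}). For the related cost-distance and priority Steiner tree problems, Chuzhoy, Gupta, Naor, and Sinha~\cite{CGNS} proved an $\Omega(\log\log n)$ hardness of approximation.

\paragraph{Recursive lower bounds.}
Two ideas in our proof are borrowed from lower bounds for Steiner trees. Diamond graphs, and the principle of forcing a tree to pay the optimum again at each of many nested scales, go back to the online lower bound of Imase and Waxman~\cite{IW}; a tree is also made to pay at many levels in~\cite{CGNS}. The use of random groups that behave like critical branching processes is due to Halperin, Kortsarz, Krauthgamer, Srinivasan, and Wang~\cite{HKKSW}, in their integrality gap for group Steiner trees. In our setting, the tree knows all the receivers in advance, every vertex is a receiver, and the tree may use receivers as shortcuts. The construction has to withstand all three.

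\section{Shallow arborescences}
\label{sec:shallow}

The \emph{depth} of an arborescence is the largest number of edges on a path starting at its root. The following is the main technical result of the paper; we prove it in Section~\ref{sec:proof}.

\begin{thm}\label{thm:main}
For every sufficiently large $n$, there are a simple graph $G$ on $n$ vertices, a vertex $s$, positive integers $L,N,r$, and a set $E_0$ of $rN$ edges, such that $L=\Omega(\log n/\log\log\log n)$, $r$ is divisible by $16$, and the following hold.
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item For every vertex $v$, there is a sequence $s=v_0,v_1,v_2,v_3=v$ in which any two consecutive vertices either coincide or are joined by $r$ edge-disjoint paths of length at most $4N$.\label{it:paths}
\item Every spanning arborescence rooted at $s$ of depth at most $LN/24$ uses at least $LN/12$ edges of $E_0$.\label{it:trees}
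\end{enumerate}
\end{thm}

\subsection{Broadcast}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the graph of Theorem~\ref{thm:main} and let $k=rN$. Given $r$ edge-disjoint paths of length at most $4N$ between two vertices, we can move $k$ packets from one to the other in $5N$ rounds by pipelining $N$ packets along each path. Hence \ref{it:paths} gives $\tau(G,s,k)\le15N$, and $\code(G,s,k)\le15N$ by Theorem~\ref{thm:EGP}.

Suppose that a routing scheme finishes in $T<LN/24$ rounds. Fix a packet, and choose for each $v\ne s$ an edge on which the packet first reaches $v$. These edges form a spanning arborescence of depth at most $T$. By \ref{it:trees}, the packet is transmitted at least $LN/12$ times on edges of $E_0$. These edges allow $2rNT$ transmissions in total, so $2rNT\ge k\cdot LN/12$. This means that $T\ge LN/24$, a contradiction. Thus the ratio in the theorem is at least $L/360$.
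\end{proof}

\begin{rem}
The same count applies if each packet may be cut into any number of equal pieces that are routed separately. Hence the gap is not caused by the indivisibility of packets.
\end{rem}

\subsection{Tree packing}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We use the same graph, with $\kappa=r/16$ and $D=48N$. Let $u$ and $v$ be distinct vertices. Concatenating the paths given by \ref{it:paths} for $u$ and for $v$, we obtain $r$ walks from $u$ to $v$, each of length at most $24N$, which together use every edge at most six times. Sending $1/8$ along each walk gives a flow of value $r/8$ that respects unit capacities and has total length at most $3rN$. By the integrality of minimum-cost flows, there are $r/8$ edge-disjoint $u$--$v$ paths of total length at most $3rN$. At least half of them have length at most $48N$, so $G$ is $(\kappa,D)$-connected.

Let $\alpha=L/1152$, so that $\alpha D=LN/24$. By \ref{it:trees}, any $\kappa$ spanning trees of diameter at most $\alpha D$ use an average edge of $E_0$ at least
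\[
\frac{r}{16}\cdot\frac{LN}{12}\cdot\frac{1}{rN}=\frac{L}{192}\ge\alpha
\]
times.
\end{proof}

\begin{rem}\label{rem:lp}
The flow relaxation for spanning trees of depth at most $D$ asks for edge capacities of minimum cost that support, for each vertex $v$ separately, a unit $s$--$v$ flow on paths of length at most $D$. Give cost $1$ to the edges of $E_0$ and cost $0$ to the others. The constant capacity $1/\kappa$ is feasible and costs $16N$, while every spanning tree of depth at most $\alpha D$ costs at least $LN/12$. Thus the integrality gap is $\Omega(\log n/\log\log\log n)$, even if the depth bound may be exceeded by the factor $\alpha$.
\end{rem}

\section{Strips}
\label{sec:strips}

In our construction, $E_0$ is the union of $r$ paths of length $N$, and its edges carry $N$ different labels. Each label has a receiver attached to the edges that carry it. We need two properties that pull in opposite directions: all $r$ edges of any one label can be reached from $s$ simultaneously, but any one path meets only a small fraction of the labels. In this section, we build graphs of this kind.

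\subsection{Preparations}

Consider a graph, possibly with parallel edges, whose vertices have \emph{heights} in $\{0,\dots,a\}$. Assume that there is exactly one vertex of height $0$, the \emph{bottom}, and exactly one of height $a$, the \emph{top}. These two vertices are the \emph{ends}, and the others are \emph{inner} vertices. Assume also that every edge is either a \emph{rail}, which joins two consecutive heights, or a \emph{switch}, which joins two distinct vertices of the same height, and that every vertex is incident with a rail. A path is \emph{rising} if the height never decreases along it. A \emph{crossing} is any path between the two ends, rising or not.

Such a graph is a \emph{strip} of \emph{length} $a$ and \emph{width} $b$ if each rail $e$ carries a \emph{label} $\lambda(e)$ from a set of exactly $a$ labels, and the following two conditions hold.
\begin{enumerate}[label=(S\arabic*)]\itemsep0em
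\item The set of rails can be partitioned into $b$ rising crossings.\label{S1}
\item Each label is carried by exactly $b$ rails. These rails are the last edges of $b$ rising paths that start at the bottom, no two of which share a rail.\label{S2}
\end{enumerate}
The paths in \ref{S2} are the \emph{feeding paths} of the label. The strip has \emph{order} at most $t$ if all feeding paths can be chosen to contain at most $t$ switches each. Note that a strip has $ab$ rails.

Let $K$ be a strip. For each rail $e$ of $K$, let $K_e$ be a strip, where all the $K_e$ have the same length, width, and label set. \emph{Substitution} replaces each rail $e$ by its own copy of $K_e$, identifying the bottom and the top of $K_e$ with the lower and the upper endpoint of $e$, respectively. A rail of $K_e$ with label $\lambda'$ receives the label $(\lambda(e),\lambda')$. The switches of $K$ are kept.

\begin{lem}\label{lem:sub}
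Suppose that $K$ has length $a$, width $b$, and order at most $t$, and that each $K_e$ has length $a'$, width $b'$, and order at most $t'$. Then substitution yields a strip of length $aa'$, width $bb'$, and order at most $t+t'$.
\end{lem}

\begin{proof}
If the lower endpoint of $e$ has height $h$, then a vertex of height $h'$ in $K_e$ gets height $a'h+h'$. In each $K_e$, number the crossings given by \ref{S1} from $1$ to $b'$. A rising path of $K$ then has $b'$ lifts, where the $i$th lift keeps the switches and replaces each rail $e$ by the $i$th crossing of $K_e$. Lifting the crossings that partition the rails of $K$ proves \ref{S1}.

A label $(\lambda,\lambda')$ is carried by exactly $bb'$ rails. Take a feeding path of $\lambda$ in $K$, with last edge $e$. Lift its part before $e$ in all $b'$ ways, and continue the $i$th lift along the $i$th feeding path of $\lambda'$ in $K_e$. Doing so for all feeding paths of $\lambda$ gives $bb'$ paths as required in \ref{S2}, each with at most $t+t'$ switches.
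\end{proof}

We will apply substitution repeatedly, so labels become words, and we say that a label \emph{extends} each of its prefixes. Suppose that $K'$ is obtained from $K$ by a sequence of substitutions. For a rail $e$ of $K$, let $K'(e)$ denote the part of $K'$ that has replaced $e$. It is a strip whose labels are the labels of $K'$ extending $\lambda(e)$, and it is attached to the rest of $K'$ only at its ends.

If $P$ is a path of $K'$ between two vertices of $K$, then its edges in $K'(e)$, if there are any, form a crossing of $K'(e)$. Replacing each such crossing by the corresponding rail $e$ gives a path of $K$, the \emph{projection} of $P$. We say that $P$ \emph{meets} a label $\lambda$ of $K$ if some rail of $P$ has a label extending $\lambda$. Equivalently, $\lambda$ occurs on the projection of $P$.

\subsection{Gates, ladders, and mixers}

From now on, $d\ge10$ is an integer, and
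\[
w=2^d,\qquad q=w^6,\qquad m=16^w.
\]

\paragraph{Gates.}
The \emph{gate} is a path of three rails, labelled $1,2,3$ from the bottom to the top. It is a strip of length $3$, width $1$, and order $0$.

\paragraph{Ladders.}
The \emph{ladder} consists of $m$ internally disjoint paths of $m$ rails each between the two ends, called \emph{lanes}, together with a switch between any two inner vertices of the same height. All rails of the $i$th lane have label $i$.

\begin{lem}\label{lem:ladder}
The ladder is a strip of length $m$, width $m$, and order at most $1$. A crossing that contains $y$ switches meets at most $y+1$ labels.
\end{lem}

\begin{proof}
The lanes verify \ref{S1}. For label $i$, one feeding path consists of the first rail of the $i$th lane. Number the remaining lanes from $1$ to $m-1$. For each $h\in[m-1]$, follow the $h$th of them up to height $h$, switch to the $i$th lane, and take one more rail. This verifies \ref{S2}. The last statement holds because a crossing can change lanes only along a switch.
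\end{proof}

\paragraph{Mixers.}
Let $D_0$ be a single edge, and obtain the diamond graph $D_h$ from $D_{h-1}$ by replacing every edge with two pairs of parallel edges in series. Heights are distances from one fixed end. The edges of $D_d$ are indexed by pairs $(u,o)\in\{0,1\}^d\times\{0,1\}^d$: in the $h$th replacement, $u_h$ selects the lower or the upper pair, and $o_h$ selects an edge of that pair.

Let $U$ be the set of nonempty binary words of length at most $d$. For $f\colon U\to\{0,1\}$ and $u\in\{0,1\}^d$, write
\[
f[u]=\bigl(f(u_1),f(u_1u_2),\dots,f(u_1\cdots u_d)\bigr),\qquad C_f=\{(u,f[u])\colon u\in\{0,1\}^d\}.
\]
A crossing of $D_h$ arises from a crossing of $D_{h-1}$ by choosing one edge from each pair along it. Hence the crossings of $D_d$ are exactly the sets $C_f$. They are all rising, and there are $2^{|U|}<4^w$ of them.

Let $\varphi(z)=\bigl((1+z)/2\bigr)^2$, and let $\varphi^{(h)}$ be its $h$th iterate. We use the convention $0^0=1$.

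\begin{lem}\label{lem:diamond}
Let $C$ be a crossing of $D_d$.
\begin{enumerate}[label={\rm(\alph*)}]\itemsep0em
\item The edges of $C$ are the last edges of $w$ edge-disjoint rising paths that start at the bottom.\label{it:feed}
\item If $C'$ is a uniformly random crossing and $z\in[0,1]$, then $\mathbb{E}\bigl[z^{|C\cap C'|}\bigr]=\varphi^{(d)}(z)$.\label{it:gw}
\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements for $D_h$ by induction on $h$, with $2^h$ in place of $w$. The case $h=0$ is trivial.

For \ref{it:feed}, take the paths for the projection of $C$ to $D_{h-1}$, and turn each of them into two paths. Before the last edge, the two paths use different edges in every pair. The last edge is replaced by a lower and an upper pair. One path takes the edge of $C$ in the lower pair and stops. The other takes the remaining edge of the lower pair, followed by the edge of $C$ in the upper pair.

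For \ref{it:gw}, each common edge of the two projections gives rise to two pairs, and $C'$ agrees with $C$ in each such pair independently with probability $1/2$. Hence, given that the projections share $y$ edges, the expectation of $z^{|C\cap C'|}$ is $\varphi(z)^y$. The induction hypothesis, applied to $\varphi(z)$, completes the proof.
\end{proof}

For a sequence $\xi=(\xi_1,\dots,\xi_q)$ of functions $U\to\{0,1\}$, the \emph{mixer} $M(\xi)$ is obtained by subdividing every edge of $D_d$ into $q$ rails. The $i$th rail on the edge $(u,o)$ gets the label
\[
(i,\;o+\xi_i[u])\in[q]\times\{0,1\}^d,
\]
where addition is modulo $2$. We identify the crossings of $M(\xi)$ with those of $D_d$. The label $(i,\sigma)$ appears once on each edge of
\[
C_{i,\sigma}=\{(u,\xi_i[u]+\sigma)\colon u\in\{0,1\}^d\},
\]
and nowhere else. This set is the crossing $C_f$ for $f(v)=\xi_i(v)+\sigma_{|v|}$. For fixed $i$, the $w$ crossings $C_{i,\sigma}$ partition the edges, which gives \ref{S1}. Lemma~\ref{lem:diamond}\ref{it:feed} gives \ref{S2}, after stopping each path at the $i$th rail of its last edge. Thus every mixer is a strip of length $qw$, width $w$, and order $0$.

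\subsection{Choosing the mixers}

Let $W_0$ be a single rail, labelled by the empty word. For $j=1,\dots,w$, obtain $W_j'$ from $W_{j-1}$ by substituting a gate for every rail, and obtain $W_j$ from $W_j'$ by substituting a mixer $M(\xi^e)$ for every rail $e$. These two substitutions together form a \emph{stage}. The resulting strips have no switches, and all their crossings are rising.

\begin{lem}\label{lem:mix}
The mixers can be chosen so that the following holds for all $1\le i\le j\le w$. If $e$ is a rail of $W_i'$, then the fraction of the labels of $W_j(e)$ met by any one crossing of $W_j(e)$ is at most
\[
\frac{4}{d(j-i+1)}+\frac1w.
\]
\end{lem}

\begin{proof}
Let $\varepsilon=w^{-2}$ and $z_t=\varphi^{(dt)}(0)$ for $t\ge0$. We choose the mixers one stage at a time, using the following claim.

\begin{cl}\label{cl:stage}
Given $W_j'$, the sequences $\xi^e$ can be chosen with the following property. Let $F$ be a set of rails of $W_j'$, let $Q_e$ be a crossing of $M(\xi^e)$ for each $e\in F$, and let $y(h,\sigma)$ be the total number of occurrences of the mixer label $(h,\sigma)$ on these crossings. Then, for every $t\in\{0,\dots,w-1\}$,
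\begin{equation}\label{eq:stage}
\frac{1}{qw}\sum_{h\in[q]}\ \sum_{\sigma\in\{0,1\}^d}z_t^{\,y(h,\sigma)}\ \ge\ z_{t+1}^{\,|F|}-\varepsilon|F|.
\end{equation}
\end{cl}

\begin{proof}
If $F=\emptyset$, then both sides equal $1$. Choose all the functions $\xi^e_h$ independently and uniformly at random. Fix $t$, a nonempty set $F$, and the crossings $Q_e$, regarded as crossings of $D_d$. The variables
\[
X_h=\frac1w\sum_{\sigma}z_t^{\,y(h,\sigma)}\qquad(h\in[q])
\]
take values in $[0,1]$. They are independent, as $X_h$ depends only on the functions $\xi^e_h$ with $e\in F$. For fixed $h$ and $\sigma$, the crossings that carry the label $(h,\sigma)$ in the different mixers are independent and uniformly random. Hence Lemma~\ref{lem:diamond}\ref{it:gw} gives $\mathbb{E}[X_h]=z_{t+1}^{|F|}$. By Hoeffding's inequality~\cite{Hoeffding}, the probability that \eqref{eq:stage} fails is at most
\[
\exp(-2q\varepsilon^2|F|^2)\le\exp(-2w^2|F|).
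\]

Each stage multiplies the number of rails by $3qw^2=3w^8$, so $W_j'$ has at most $(3w^8)^w$ rails. Each mixer has fewer than $4^w$ crossings. Thus there are at most $(12w^8)^{wx}$ choices of $F$ and the $Q_e$ with $|F|=x$. Since $w\ge1024$, the total probability of failure is at most
\[
w\sum_{x\ge1}\bigl(12w^8\exp(-2w)\bigr)^{wx}<1.\qedhere
\]
\end{proof}

Now let $P$ be a crossing of $W_j(e)$. For $i\le l\le j$, pick a label of $W_l(e)$ uniformly at random, and let $Y_l$ be the number of its occurrences on the projection of $P$ to $W_l(e)$. Define $Y_l'$ in the same way using $W_l'(e)$. We have $Y_i'=1$. For $l>i$, the variable $Y_l'$ has the same distribution as $Y_{l-1}$, because the crossing of a gate contains each of its labels once. Every projection of $P$ is a rising crossing, so its number of rails equals the number of labels. Hence $\mathbb{E}[Y_l']=1$.

For each label $\lambda$ of $W_l'(e)$, apply \eqref{eq:stage} to the set $F$ of rails labelled $\lambda$ on the projection of $P$, with the crossings $Q_f$ ($f\in F$) determined by $P$. Averaging over $\lambda$ gives
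\[
\mathbb{E}\bigl[z_t^{\,Y_l}\bigr]\ge\mathbb{E}\bigl[z_{t+1}^{\,Y_l'}\bigr]-\varepsilon.
\]
We use this for $l=j,j-1,\dots,i$ with $t=j-l$. As $z_0=0$, we obtain
\[
\Pr[Y_j=0]=\mathbb{E}\bigl[z_0^{\,Y_j}\bigr]\ge z_{j-i+1}-(j-i+1)\varepsilon\ge z_{j-i+1}-\frac1w.
\]
Finally, the numbers $\delta_h=1-\varphi^{(h)}(0)$ satisfy $\delta_{h+1}=\delta_h(1-\delta_h/4)$, so $1/\delta_{h+1}\ge1/\delta_h+1/4$. Therefore $\delta_h\le4/h$, and $1-z_{j-i+1}\le4/(d(j-i+1))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The three kinds of strips play different roles. The gates force a shallow arborescence to contain crossings of total length $\Omega(N)$ in an average stage. The main difficulty is that a long crossing from an early stage contains many short crossings of later stages, so the same rails might pay for every stage. The mixers limit this reuse: $t$ stages later, a crossing meets only about a $1/(dt)$ fraction of the relevant labels. The sum of these fractions remains bounded for $w=2^d$ stages, and at that point we insert a ladder. A feeding path needs only one switch for each round of ladder substitutions, so switches can be made long. A short path then contains few of them, and its reuse beyond the ladder is negligible. We now give the details.

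\paragraph{Parameters.}
Given a sufficiently large $n$, let
\[
d=\lceil\log\log\log n\rceil,\qquad p=\left\lfloor\frac{\log n}{36dw}\right\rfloor,\qquad L=pw,
\]
where $w=2^d$ as before. Since $\log\log n\le w\le2\log\log n$, we have $1\le p\le2^w$ and $L=\Omega(\log n/\log\log\log n)$. Moreover,
\begin{equation}\label{eq:m}
L(L^2+1)\le2w^38^w\le m.
\end{equation}

\paragraph{The strip $H$.}
Fix the mixers as in Lemma~\ref{lem:mix}. In a \emph{phase}, we replace every rail of the current strip by a copy of $W_w$, and then substitute a ladder for every rail. We regard the first operation as $w$ stages, performed simultaneously in all the copies. Let $H$ be obtained from a single rail by $p$ phases, so that there are $L$ stages in total. By Lemma~\ref{lem:sub}, $H$ is a strip of order at most $p$, and its length and width are
\[
N=(3qw)^Lm^p\qquad\text{and}\qquad r=w^Lm^p.
\]
Let $s$ be its bottom and $E_0$ its set of rails. Then $16$ divides $r$, and $|E_0|=rN=(768w^8)^L\le w^{9L}$.

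\paragraph{The graph $G$.}
For each of the $N$ labels $\lambda$ of $H$, add a new vertex, the \emph{hub} of $\lambda$. Join it by an edge, called a \emph{link}, to every vertex incident with a rail labelled $\lambda$. Denote the resulting graph by $H^+$.

A \emph{cable} of length $\ell\ge3$ between $x$ and $y$ consists of layers $V_0=\{x\},V_1,\dots,V_{\ell-1},V_\ell=\{y\}$, with all edges between consecutive layers, where each intermediate layer consists of at least $r$ new vertices. It contains $r$ internally disjoint $x$--$y$ paths of length $\ell$, which we call its \emph{strands}. The graph $G$ is obtained from $H^+$ by replacing each link with a cable of length $N$, and each switch with a cable of length $\lceil N/p\rceil$. It is simple, since the ladders substituted last have no parallel edges.

There are at most $2rN$ vertices in $H$, and hence at most $2(rN)^2$ switches. There are at most $2rN$ links. If all intermediate layers have exactly $r$ vertices, then each cable adds fewer than $rN$ vertices, so $G$ has at most
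\[
(rN)^4\le2^{36dL}\le n
\]
vertices. We enlarge one intermediate layer of one cable so that there are exactly $n$.

\begin{lem}\label{lem:paths}
The graph $G$ satisfies \ref{it:paths}.
\end{lem}

\begin{proof}
Take the $r$ feeding paths of a label $\lambda$, and extend each of them by a link to the hub of $\lambda$. Let the $i$th path use the $i$th strand of every cable on its way. We obtain $r$ edge-disjoint paths from $s$ to the hub, each of length at most $N+p\lceil N/p\rceil+N\le4N$.

Every vertex of $H$ is joined to some hub by the $r$ strands of a cable. Finally, let $v$ belong to an intermediate layer $V_i$ of a cable of length $\ell$ between $x$ and $y$. If $i\ge2$, then stepping to the $r$ strands in $V_{i-1}$ and following them gives $r$ edge-disjoint $v$--$x$ paths of length at most $N$. Otherwise, $i=1\le\ell-2$, and the same argument applies to $y$. Thus every vertex is reached in at most three legs.
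\end{proof}

We turn to \ref{it:trees}. A \emph{class} of stage $j\in[L]$ is a label of the strip that is present just before the $j$th stage. The \emph{weight} $\mu(c)$ of a class $c$ is the fraction of the labels of $H$ that extend $c$. The classes of one stage have equal weights with sum $1$, so the total weight of all classes is $L$.

In the stage of $c$, every rail labelled $c$ is replaced by a gate, whose rails have labels $(c,1)$, $(c,2)$, and $(c,3)$. If $e$ is one of these rails, then we call $H(e)$ a \emph{middle} of $c$ if $\lambda(e)=(c,2)$, and a \emph{side} of $c$ otherwise. Each of these strips has length $\mu(c)N/3$. The next lemma bounds the reuse of a crossing.

\begin{lem}\label{lem:reuse}
Let $P$ be a crossing of a side of a class $c$, and suppose that $P$ contains at most $L^2$ switches. Then the classes of later stages that $P$ meets have total weight at most $2\mu(c)$.
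\end{lem}

\begin{proof}
Let $H(e)$ be the side. In every later stage, the classes extending $\lambda(e)$ have total weight $\mu(c)/3$, and $P$ meets no other class of that stage. It suffices to show that the fractions of these classes met by $P$, summed over all later stages, add up to at most $6$.

First, consider the stage that comes $t$ stages after that of $c$, and assume that it belongs to the same phase. Its classes are the labels present after $t$ mixer substitutions have been applied to $e$. By Lemma~\ref{lem:mix}, applied to the projection of $P$, the fraction for this stage is at most $4/(dt)+1/w$. These stages contribute at most
\[
\sum_{t=1}^{w}\left(\frac{4}{dt}+\frac1w\right)\le\frac4d(1+\ln w)+1=\frac4d+4\ln2+1<5.
\]

Next, consider the moment just before the ladders of this phase are substituted, and let $a$ be the number of labels that extend $\lambda(e)$ at that moment. The part that has replaced $e$ so far is made of gates and mixers only, so the projection of $P$ is rising and has exactly $a$ rails. After the substitution, $am$ labels extend $\lambda(e)$, and the projection of $P$ consists of $a$ ladder crossings with at most $L^2$ switches in total. By Lemma~\ref{lem:ladder}, the fraction of these labels met by $P$ is at most
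\[
\frac{a+L^2}{am}\le\frac{L^2+1}{m}.
\]
Further substitutions do not increase this fraction, since $P$ meets a label only if it meets its prefixes. By \eqref{eq:m}, the stages of all later phases contribute at most $1$ together.
\end{proof}

\begin{lem}\label{lem:trees}
The graph $G$ satisfies \ref{it:trees}.
\end{lem}

\begin{proof}
Let $A$ be a spanning arborescence rooted at $s$ of depth at most $LN/24$. For a label $\lambda$ of $H$, consider the path of $A$ from $s$ to the hub of $\lambda$. Whenever it enters a cable, it leaves at the other end, so it corresponds to a path $R_\lambda$ of $H^+$. All rails of $R_\lambda$ belong to $A$.

By the bound on the depth, $R_\lambda$ contains at most $L/24$ links, and hence at most $L/24$ hubs. Similarly, it contains at most $Lp/24\le L^2$ switches. Call a class $c$ \emph{crossed} if some $R_\lambda$ has a subpath that is a crossing of a side of $c$.

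\begin{cl}\label{cl:hub}
If $c$ is not crossed and $\lambda$ extends $(c,2)$, then $R_\lambda$ contains a hub whose label extends $(c,1)$ or $(c,3)$.
\end{cl}

\begin{proof}
Let $X$ consist of all vertices of the middles of $c$ and all hubs whose labels extend $(c,2)$. The path $R_\lambda$ starts outside $X$ and ends in $X$; let $y$ be its first vertex in $X$. The hubs in $X$ and the inner vertices of the middles have all their neighbours in $X$. Therefore $y$ is an end of a middle. It was created as an inner vertex of a gate, so every edge of $H$ at $y$ lies either in this middle or in the adjacent side, say $H(e)$.

Follow $R_\lambda$ backwards from $y$, and let $x$ be the first vertex after $y$ that is not an inner vertex of $H(e)$. Such a vertex exists because $s$ is not an inner vertex of $H(e)$. The first step leaves $X$, so it either follows an edge of $H(e)$ or goes to a hub whose label extends $\lambda(e)$. The same two possibilities hold for any step from an inner vertex of $H(e)$. Thus $x$ is either such a hub or the other end of $H(e)$. In the latter case, the subpath between $x$ and $y$ would be a crossing of $H(e)$, contrary to the assumption.
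\end{proof}

\begin{cl}\label{cl:crossed}
The crossed classes have total weight at least $7L/8$.
\end{cl}

\begin{proof}
Fix $\lambda$, and consider the classes $c$ that are not crossed and for which $\lambda$ extends $(c,2)$. Claim~\ref{cl:hub} gives a hub on $R_\lambda$ for each of them. These hubs are distinct. Indeed, if $c$ and $c'$ are two such classes and $c'$ belongs to a later stage, then $c'$ extends $(c,2)$. So the label of the hub obtained for $c'$ extends $(c,2)$, while the label of the hub obtained for $c$ does not. Hence there are at most $L/24$ such classes.

A uniformly random label $\lambda$ extends $(c,2)$ with probability $\mu(c)/3$. Taking expectations shows that the classes that are not crossed have total weight at most $L/8$.
\end{proof}

We now extract crossings that share no rails. Go through the crossed classes in the order of their stages. If a path chosen earlier meets the current class $c$, then skip $c$. Otherwise, \emph{select} $c$, and choose a crossing $P_c$ of a side of $c$ that is a subpath of some $R_\lambda$. Let $S$ be the set of selected classes.

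A skipped class is met by $P_c$ for some $c\in S$. This $c$ belongs to a strictly earlier stage, because $P_c$ meets no class of its own stage other than $c$. Each $P_c$ has at most $L^2$ switches, so Claim~\ref{cl:crossed} and Lemma~\ref{lem:reuse} give
\[
\frac{7L}{8}\le\sum_{c\in S}\bigl(\mu(c)+2\mu(c)\bigr).
\]

All rails of $P_c$ have labels extending $c$, and no path chosen earlier has such a rail. Hence no two of the chosen paths share a rail. The ends of $P_c$ differ in height by $\mu(c)N/3$, so $P_c$ has at least that many rails. Consequently, the number of edges of $E_0$ used by $A$ is at least
\[
\frac N3\sum_{c\in S}\mu(c)\ge\frac N3\cdot\frac{7L}{24}>\frac{LN}{12}.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:paths} and~\ref{lem:trees} together prove Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conc}

We showed that coding can complete a broadcast in an undirected network faster than routing by a factor of $\Omega(\log n/\log\log\log n)$, although the two have the same throughput. Together with Theorem~\ref{thm:EGP}, this determines the coding gap up to a factor of $O(\log\log\log n)$. Two questions remain.

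\begin{enumerate}\itemsep0em
\item The triple logarithm in our bound is the depth $d$ of the mixers, which has to absorb the harmonic sum in Lemma~\ref{lem:reuse}. \emph{Is the coding gap $\Theta(\log n)$, or can routing always finish in $o(\tau\log n)$ rounds?}
\item In our examples, the optimal coded completion time is polynomial in $n$. \emph{How large can the gap be when $\tau$ is polylogarithmic in $n$, or constant?}
\end{enumerate}

\end{document}
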